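\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{question}{Question}
\newcommand\Z{\mathbb{Z}}
\newcommand\X{\mathbf{X}}
\newcommand\Y{\mathbf{Y}}
\newcommand\sft{\mathbf{\Sigma}}
\newcommand\src{\mathbf{\Lambda}}
\newcommand\ee{\mathbf{e}}

\title{Stable limit sets of cellular automata beyond subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Ballier, Guillon and Kari that the limit set of a stable cellular automaton is always weakly conjugate to a subshift of finite type. The counterexamples come from a construction of steady epimorphisms which requires neither a closing hypothesis nor a factor map onto a cover. It applies to every mixing sofic shift that is \emph{dominated}, a condition on the follower sets of its non-synchronizing words.

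For cellular automata, this means that a subshift weakly conjugate to a dominated sofic shift is a stable limit set if and only if it is mixing and has a fixed point. This class contains the previously known stable limit sets, all sofic $\beta$-shifts, and shifts no power of which has an equal entropy factor of finite type.

Finally, we give an arithmetic obstruction to steady epimorphisms. It yields a factor of the full $3$-shift that is not a stable limit set, so the necessary conditions of Maass are not sufficient.
\end{abstract}

The limit set of a cellular automaton collects the configurations that can still be seen after arbitrarily many steps. The automaton is \emph{stable} when some iterate already maps the fullshift onto this set. Which subshifts arise from stable one-dimensional automata is an open problem~\cite[Section~16]{boyleop}. In the language of symbolic dynamics, it asks which sofic shifts have an epimorphism that is \emph{steady} in the sense of Barth and Dykstra~\cite{barth}.

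Maass~\cite{maass} observed that a stable limit set is a mixing sofic shift with a receptive fixed point, or equivalently a factor of a fullshift. He called this property (H), and proved that it is sufficient for subshifts of finite type (SFTs) and, more generally, for almost of finite type shifts. Ballier, Guillon and Kari~\cite{bgk} showed that being a stable limit set is invariant under weak conjugacy, and proposed the following.

\begin{conj}[{\cite[Conjecture~1]{bgk}}]
Every stable limit set is weakly conjugate to an SFT.
\end{conj}

Ballier~\cite[Theorems~2.2 and~3.2]{ballier} characterized the existence of steady maps that are right-closing or right-continuing almost-everywhere, in terms of factor maps onto the minimal right-resolving cover of the range. In particular the conjecture holds for these two kinds of automata. His paper ends with five questions. To our knowledge, no stable limit set outside the scope of the conjecture was known, and no obstruction other than (H).

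We show that both exist. Section~\ref{sec:defs} fixes the definitions and gives a criterion for steadiness. In Section~\ref{sec:dom} we prove that every mixing dominated sofic shift has a steady epimorphism (Theorem~\ref{thm:main}). In Section~\ref{sec:counter} we deduce that the conjecture is false (Theorem~\ref{thm:conj}), even up to powers of the shift (Theorem~\ref{thm:powers}), and we answer the five questions of~\cite{ballier}. In Section~\ref{sec:obs} we prove a necessary condition for steady epimorphisms (Theorem~\ref{thm:obs}). It shows that the sequences over $\{0,1,2,3\}$ in which consecutive non-zero letters differ form a subshift that has (H) and is not a stable limit set. We do not obtain a characterization of all stable limit sets; Section~\ref{sec:concl} describes what is left.

Some of the tools are classical. Our code words are marker words in the manner of Krieger~\cite{krieger} and Boyle~\cite{boyle}. Rewriting paths at markers, with bijections supplied by equalities in the dimension group, is in the spirit of Ashley's work on closing maps~\cite{ashley}. Arithmetic constraints on equal entropy maps of sofic shifts go back to Boyle~\cite{boyledeg} and to Trow and Williams~\cite{tw}.

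\section{Definitions and basic results}\label{sec:defs}

We use the vocabulary of~\cite{lm}. An \emph{$\X$-word} is a word that appears in the subshift $\X$, and an \emph{epimorphism} is a factor map from a subshift onto itself. Two subshifts are \emph{weakly conjugate} if each factors onto the other.

\subsection*{States and synchronizing words}
Let $\X$ be an irreducible sofic shift and $(\sft_R,\pi_R)$ its minimal right-resolving cover. It is given by the unique irreducible, right-resolving, follower separated labelled graph presenting $\X$, whose vertices we call \emph{states}. Let $F(i)$ be the set of words readable from the state $i$. For $u\in F(i)$, let $i\cdot u$ be the state reached. We order the states by
\[ i\le j \iff F(i)\subseteq F(j). \]
If $i\le j$ and $u\in F(i)$, then $i\cdot u\le j\cdot u$.

An $\X$-word is \emph{synchronizing} if all the paths that it labels end at the same state. Such words exist, and every $\X$-word containing one is synchronizing. A doubly transitive point $x$ therefore labels a unique path. We write $s_k(x)$ for the state of this path just before $x_k$ is read. Doubly transitive points are dense, and factor maps preserve them.

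\subsection*{The derived shift}
Following Thomsen~\cite{thomsen}, the \emph{derived shift} $\partial\X$ is the set of points of $\X$ with no synchronizing word. Compactness gives:
\begin{itemize}
\item[(C)] For every $m$ there is $R$ such that, for $x\in\X$, if $x_{[-R,R]}$ is not synchronizing then $x_{[-m,m]}$ is a $\partial\X$-word.
\end{itemize}

\subsection*{Dominated shifts}
We say that $\X$ is \emph{right-dominated} if there is $N$ such that, for every $\partial\X$-word $v$ with $|v|\ge N$,
\begin{itemize}
\item the terminal states of the paths labelled $v$ have a greatest element $\tau(v)$, and
\item $\tau(v)$ depends only on the last $N$ letters of $v$.
\end{itemize}
It is \emph{dominated} if it or its mirror image is right-dominated. An irreducible SFT is dominated, since its derived shift is empty. In general $\partial\X$ may have positive entropy, but the condition is simplest when it is finite.

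\begin{lemma}\label{lem:finite}
Suppose that $\partial\X$ is finite and that, for each $z\in\partial\X$, the terminal states of the left-infinite paths labelled $z_{(-\infty,0)}$ have a greatest element. Then $\X$ is right-dominated.
\end{lemma}

\begin{proof}
The points of $\partial\X$ are periodic. For large $N$, a $\partial\X$-word of length $n\ge N$ is thus $z_{[-n,0)}$ for a unique $z\in\partial\X$, which its last $N$ letters determine. As $n$ grows, the finite set of terminal states of $z_{[-n,0)}$ decreases to the set in the statement.
\end{proof}

\subsection*{Steady maps}
A factor map $f:\src\to\X$ is \emph{steady} if it extends to a sliding block code $\sft\to\X$ on some SFT $\sft\supseteq\src$. One may always shrink $\sft$ to the SFT defined by the $\src$-words of some large length, which is irreducible or mixing when $\src$ is. Composing a steady map with a factor map, on either side, gives a steady map.

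The next reduction is known~\cite{maass,boyleop}. It rests on Boyle's extension lemma~\cite[Lemma~2.4]{boyle}, which we need in this form: a sliding block code from a subshift of $A^\Z$ into a mixing SFT with a fixed point extends to $A^\Z$.

\begin{lemma}\label{lem:ca}
A mixing sofic shift $\X\subseteq A^\Z$ with a fixed point is a stable limit set if and only if it has a steady epimorphism.
\end{lemma}

\begin{proof}
An iterate of a stable automaton that maps the fullshift onto the limit set restricts to a steady epimorphism of the latter. Conversely, let an epimorphism $f$ extend to a mixing SFT $\sft\supseteq\X$. Extend the inclusion $\X\to\sft$ to a code $r:A^\Z\to\sft$. The automaton $f\circ r$ maps both $A^\Z$ and $\X$ onto $\X$.
\end{proof}

To prove steadiness, it suffices to know the state of the image where the state of the source is unknown.

\begin{lemma}\label{lem:criterion}
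Let $f$ be an epimorphism of an irreducible sofic shift $\X$. Suppose there is $R$ such that, for doubly transitive $x$ with $x_{[-R,R]}$ not synchronizing, $s_0(f(x))$ depends only on $x_{[-R,R]}$. Then $f$ is steady.
\end{lemma}

\begin{proof}
The hypothesis persists when $R$ increases, so we may assume that $f$ has radius $R$. Its local rule extends it to the SFT $\sft$ defined by the $\X$-words of length $2R+2$. We show by induction on $m$ that, whenever $\xi\in\sft$ agrees on $[-R,R]$ with a doubly transitive $x\in\X$, the word $f(\xi)_{[0,m)}$ is readable from $s_0(f(x))$. This gives $f(\sft)\subseteq\X$.

There is a doubly transitive $x'\in\X$ that agrees with $\xi$ on $[-R,R+1]$ and satisfies $s_0(f(x'))=s_0(f(x))$. Indeed, if $\xi_{[-R,R]}$ is not synchronizing, the equality follows from the hypothesis. If it is synchronizing, we can take $x'$ equal to $x$ on $(-\infty,R]$. Now $f(\xi)_0=f(x')_0$ leads from $s_0(f(x))$ to $s_1(f(x'))$, and the induction hypothesis applies to $\sigma\xi$ and $\sigma x'$.
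\end{proof}

\section{Steady maps onto dominated shifts}\label{sec:dom}

In this section we build two epimorphisms. The first, $h$, replaces a state by a greater one whenever it reads a suitable signal (Lemma~\ref{lem:h}). The second, $g$, writes such a signal near the beginning of every long non-synchronizing stretch. For a right-dominated shift, $h\circ g$ satisfies Lemma~\ref{lem:criterion} (Theorem~\ref{thm:main}). The statement for cellular automata is Corollary~\ref{cor:ca}.

Let $\X$ be a mixing sofic shift with more than one point. The adjacency matrix $T$ of its cover is primitive, with Perron eigenvalue $\lambda>1$. We identify a path with its label once its initial state is given.

There is $\mu\in(1,\lambda)$ such that, for large $n$, at most $\mu^n$ words of $\X$ of length $n$ are not synchronizing. To see this, choose a path with synchronizing label, of length $m$ say. Deleting it from the graph of $T^m$ lowers the spectral radius.

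Let $\Theta$ be the set of pairs of states $\theta=(i,j)$ with $i<j$. If $u\in F(i)$ and $i\cdot u\ne j\cdot u$, put $\theta\cdot u=(i\cdot u,j\cdot u)\in\Theta$. Otherwise $\theta\cdot u$ is undefined. Let $U_\theta(n)$ be the set of words $u$ of length $n$ for which $\theta\cdot u$ is defined. These words are not synchronizing, so $|U_\theta(n)|\le\mu^n$ for large $n$.

The \emph{type} of a finite set of paths is the row vector counting the paths that end at each state. For instance, the paths of length $n$ from $i$ have type $\ee_iT^n$. Between two sets of the same type there is a bijection preserving terminal states.

If $i<j$, the number of words of length $n$ in $F(j)\setminus F(i)$ is at least a positive constant times $\lambda^n$. So the right Perron eigenvector is strictly larger at $j$ than at $i$, and $(\ee_j-\ee_i)T^n$ is positive for large $n$.

Fix a state $s$, and $b$ such that all entries of $T^b$ are at least $2$. For each state $i$, fix a path $w_i$ of length $b$ from $s$ to $i$. Then fix $n$ so large that, with $a=b+n$:
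\begin{itemize}
\item $(\ee_j-\ee_i)T^n$ is positive for all $(i,j)\in\Theta$;
\item there is a loop $\delta$ at $s$, of length $a$, which is synchronizing and begins with no $w_i$.
\end{itemize}

\begin{lemma}\label{lem:code}
For some $q\ge a$ there are distinct loops $p(\theta,u)$ at $s$, for $\theta\in\Theta$ and $u\in U_\theta(q)$, which have length $q$ and begin with $\delta$, and which satisfy the following. We call them \emph{code words}.
\begin{enumerate}
\item[(i)] A code word occurs in a concatenation of two code words only as its prefix or its suffix.
\item[(ii)] Some power of $\delta$ occurs in no concatenation of code words.
\item[(iii)] Some loop $p_0$ at $s$ of length $q$ is not a code word.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of loops at $s$ of length $\ell$ that do not have period $a$. Only boundedly many loops are excluded, so we can fix $\ell>a$ with $|\Omega|>\mu^\ell$. Fix $\omega_0\in\Omega$ and $K$ with $Ka\ge2\ell+a$. Consider the words
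\[ \delta^K\omega_0\omega_1\cdots\omega_k\qquad(\omega_1,\dots,\omega_k\in\Omega), \]
of length $q=Ka+(k+1)\ell$. For large $k$ there are more than $|\Theta|\mu^q$ of them. Choose the code words among them, leaving one out for (iii).

An interval of period $a$ contains no block from $\Omega$, which gives (ii). For (i), let $p$ occur in $p'p''$, and let $J$ be the interval occupied by its prefix $\delta^K$. As $J$ contains no block from $\Omega$, it shares at least $a$ positions with the interval $J'$ occupied by the prefix $\delta^K$ of $p'$ or of $p''$. So $J$ and $J'$ lie in one maximal interval of period $a$. Both are followed by $\omega_0$, so this maximal interval ends at the same distance from each of them. Hence $J=J'$.
\end{proof}

A \emph{chain} is a word $p(\theta_1,u_1)\cdots p(\theta_t,u_t)$ with $\theta_{m+1}=\theta_m\cdot u_m$ for $m<t$. Its \emph{input} is $\theta_1$ and its \emph{output} is $\theta_t\cdot u_t$. A position $k$ is \emph{active} in $x$, with pair $\theta$, if $x_{[k-3q,k)}$ is a chain with output $\theta$. It is a \emph{marker} if, in addition, $x_{[k-4q,k)}$ is not a chain. Code words are synchronizing, so the state at an active position is $s$.

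\begin{lemma}\label{lem:h}
There is an epimorphism $h$ of $\X$ such that, for every doubly transitive $x$:
\begin{enumerate}
\item[(a)] if $x_{[k-3q,k)}$ is not synchronizing, then $h(x)_k=x_k$ and $s_k(h(x))\ge s_k(x)$;
\item[(b)] if $k$ is a marker with pair $\theta=(i,j)$, and $x_{[k,k')}=w_iv$ with $\theta\cdot v$ defined, then $s_{k'}(h(x))=j\cdot v$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Two bijections.} Let $\theta=(i,j)\in\Theta$. The paths of length $a$ from $s$ that do not begin with $w_i$ have type
\[ \ee_sT^a-\ee_iT^n=(\ee_j-\ee_i)T^n+(\ee_sT^a-\ee_jT^n). \]
The first summand is positive. The second is the type of the paths of length $a$ from $s$ that do not begin with $w_j$. So we can split our paths into sets $D_\theta$ and $C_\theta$ having these two types, with $\delta\in D_\theta$. Fix a bijection $r\mapsto r'$, preserving terminal states, from $C_\theta$ onto the paths of length $a$ from $s$ that do not begin with $w_j$.

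Let $E_\theta$ be the set of paths of length $a+q$ from $s$ that begin with an element of $D_\theta$ and lie in none of the sets $p(\theta,u)D_{\theta\cdot u}$, $u\in U_\theta(q)$. These sets are disjoint, and their elements begin with $\delta\in D_\theta$. Hence $E_\theta$ has type
\[
\Big((\ee_j-\ee_i)T^q-\sum_{u\in U_\theta(q)}(\ee_{j\cdot u}-\ee_{i\cdot u})\Big)T^n
=\Big(\sum_{\substack{u\in F(j)\setminus F(i)\\ |u|=q}}\ee_{j\cdot u}\Big)T^n .
\]
This is the type of the set $V_\theta$ of paths of length $q+n$ from $j$ whose first $q$ letters are not readable from $i$. Fix a bijection $z\mapsto z'$ from $E_\theta$ onto $V_\theta$ preserving terminal states.

\emph{The rules.} After a marker with pair $\theta=(i,j)$ we use the following replacements.
\begin{enumerate}
\item[(1)] $r\mapsto r'$, for $r\in C_\theta$.
\item[(2)] $w_iv\mapsto w_jv$, where $v\in F(i)$ satisfies $i\cdot v=j\cdot v$ and no proper prefix of $v$ does.
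\item[(3)] $p(\theta_1,u_1)\cdots p(\theta_t,u_t)\,z\mapsto w_ju_1\cdots u_t\,z'$, where the code words form a chain with input $\theta$ and output $\theta'$, and $z\in E_{\theta'}$. We allow $t=0$, with $\theta'=\theta$.
\end{enumerate}
In each rule the two sides are paths from $s$ with the same length and the same terminal state.

Let $y$ be a right-infinite path from $s$ whose label contains every $\X$-word. Then $y$ begins with exactly one left-hand side. Indeed, it begins with an element of $C_\theta$, with $w_i$, or with an element of $D_\theta$, and these cases are exclusive. In the second case a synchronizing word eventually appears, which gives (2). In the third case $y$ begins either with an element of $E_\theta$ or with an element of exactly one set $p(\theta,u)D_{\theta\cdot u}$. In the latter event we repeat the argument after $p(\theta,u)$. This process stops by Lemma~\ref{lem:code}(ii), which gives (3).

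The path $y$ also begins with a right-hand side. If it does not begin with $w_j$, use (1). If $y=w_jy'$ and $y'$ is readable from $i$, use (2). Otherwise cut $y'$ into blocks $u_1,u_2,\dots$ of length $q$, and take $t\ge0$ maximal with $u_1\cdots u_t\in F(i)$. Then $\theta'=\theta\cdot u_1\cdots u_t$ is defined, since otherwise all of $y'$ would be readable from $i$. The next $q+n$ letters form an element of $V_{\theta'}$, so (3) applies.

\emph{Disjointness.} Let $x$ be doubly transitive. The \emph{window} of a marker is the interval occupied by the left-hand side that follows it. Let $k<k'$ be markers, and let the maximal chain starting at $k-3q$ be $Z=x_{[k-3q,k^+)}$.

Suppose that the code word starting at $k'-3q$ lies within $Z$. By Lemma~\ref{lem:code}(i) it is one of the code words of $Z$, and it is not the first. Then $x_{[k'-4q,k')}$ is a chain, a contradiction. Thus $k'>k^++2q$.

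A window of kind (1) or (3) at $k$ ends by $k^++a+q\le k^++2q$. For kind (2), the word $x_{[k+b,k')}$ contains a code word and is therefore synchronizing, so the window ends by $k'$. The windows are thus disjoint. Let $h(x)$ be obtained by applying the rules in all of them. It labels a path having the same states as $x$ except strictly inside windows, so $h(x)\in\X$.

\emph{Continuity.} The point $h(x)$ is also given by the following rule of bounded range.
\begin{itemize}
\item At a marker $k$, write $r'$ if $x$ continues with $r\in C_\theta$, and write $w_j$ otherwise.
\item At an active position $k$ with pair $\theta$, where $x$ continues with an element of $p(\theta,u)D_{\theta\cdot u}$ or with $z\in E_\theta$, write $u$ or $z'$ respectively, starting at $k+b$.
\item Copy all other letters.
\end{itemize}
Indeed, the positions in the second item are exactly the starting positions of the factors $p(\theta_m,u_m)$ and $z$ in the windows of kind (3). To see that each of them is such a position, go back along its chain to the marker, and recall that every code word begins with $\delta$, which lies in every $D_\theta$. By density, $h$ extends to a sliding block code $\X\to\X$.

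\emph{Surjectivity.} Keep the past of a doubly transitive point up to a position that is not strictly inside a window. Let $y$ be a right-infinite path from the current state whose label contains every $\X$-word. We build a new future from left to right, which is possible because markers and their pairs depend only on the past. At a marker, read a right-hand side from $y$ and write the corresponding left-hand side. Elsewhere, copy one letter of $y$. Stop after any number of steps and complete to a doubly transitive point. Its image contains the part of $y$ read so far. So the subshift $h(\X)$ contains every $\X$-word, and $h$ is onto.

Finally, (b) is rule (2). Under the hypothesis of (a), there is no active position in $(k-2q,k]$. So $k$ is either in no window, or in the part $v$ of a window of kind (2). In both cases (a) holds.
\end{proof}

\begin{theorem}\label{thm:main}
Every mixing dominated sofic shift $\X$ has a steady epimorphism. Consequently, a subshift $\src$ has a steady factor map onto $\X$ if and only if it factors onto $\X$.
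\end{theorem}

\begin{proof}
The second statement follows from the first by composition. For the first, we may assume that $\X$ has more than one point and, by symmetry, that it is right-dominated. Take $N$ as in the definition, and at least the length of some synchronizing word.

Call a position $k$ \emph{blind} in $x$ if $x_{[k-N-1,k)}$ is a $\partial\X$-word, and then put $\tau_k(x)=\tau(x_{[k-N,k)})$. For doubly transitive $x$ we have $s_k(x)\le\tau_k(x)$. If $k$ and $k+1$ are blind, then
\begin{equation}\label{eq:path}
\tau_k(x)\cdot x_k=\tau(x_{[k-N,k]})=\tau_{k+1}(x).
\end{equation}

\emph{The map $g$.} Let $L$ be large. For $\theta=(i,j)\in\Theta$ and $u\in U_\theta(L)$, choose a path of length $L$ from $i$ to $i\cdot u$ of the form
\[ \gamma(\theta,u)=\alpha\,p_0\,P\,w_{i\cdot u}. \]
Here $P$ is a chain of three code words with output $\theta\cdot u$; the last $3q$ letters of $u$ provide one. The prefix $\alpha$ is a path of length $L-4q-b$ from $i$ to $s$. Since $\mu<\lambda$, for large $L$ we can give distinct words $u$ distinct prefixes $\alpha$.

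The words $\gamma(\theta,u)$ are synchronizing and the words $u$ are not. Exchanging each $u$ with $\gamma(\theta,u)$, and fixing the other paths, is therefore an involution $\iota_\theta$ of the paths of length $L$ from $i$. It preserves terminal states.

Call $k$ a \emph{gate} of $x$ if $k-L+1,\dots,k$ are blind and $k-L$ is not. Gates are more than $L$ apart. By (C), for large $L$ the word $x_{[k-2L,k)}$ before a gate is synchronizing. So the pair $\theta=(s_k(x),\tau_k(x))$ at a gate is determined by a bounded part of the past. Let $g$ apply $\iota_\theta$ to $x_{[k,k+L)}$ at every gate for which $\theta\in\Theta$, and copy all other letters. This is a sliding block code $\X\to\X$, which changes states only strictly inside these windows. It is onto by the left-to-right argument used for $h$.

\emph{Steadiness.} Put $f=h\circ g$ and $m=2L+2N+3q+1$, and let $R\ge m$ be given by (C). Let $x$ be doubly transitive, with $x_{[-R,R]}$ not synchronizing. By Lemma~\ref{lem:criterion}, it suffices to prove that
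\[ s_0(f(x))=\tau_0(x). \]

The positions from $-m+N+1$ to $0$ are blind. The maximal interval of blind positions containing them has a first element, because $x$ is doubly transitive. It contains exactly one gate $k$, and $k+L<-N-3q$. On $[k+L,0]$, the points $g(x)$ and $x$ have the same letters and the same states.

Apply Lemma~\ref{lem:h}(a) to $g(x)$ at the positions $-N,\dots,0$. It gives $f(x)_{[-N,0)}=x_{[-N,0)}$, and then
\[ s_0(x)\le s_0(f(x))\le\tau_0(x). \]
We are done if $s_0(x)=\tau_0(x)$.

Otherwise, by \eqref{eq:path}, the states $s_t(x)$ and $\tau_t(x)$, for $k\le t\le0$, follow two paths with the same label that never meet. Hence $\theta=(s_k(x),\tau_k(x))$ lies in $\Theta$, and $\theta\cdot x_{[k,0)}$ is defined. So $g$ replaces $u=x_{[k,k+L)}$ by $\gamma(\theta,u)$. In $g(x)$, the word $p_0P$ is followed by a marker with pair
\[ \theta\cdot u=(s_{k+L}(x),\tau_{k+L}(x)), \]
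and then by $w_{s_{k+L}(x)}\,x_{[k+L,0)}$. Lemma~\ref{lem:h}(b) gives
\[ s_0(f(x))=\tau_{k+L}(x)\cdot x_{[k+L,0)}=\tau_0(x).\qedhere \]
\end{proof}

\begin{cor}\label{cor:ca}
A subshift that is weakly conjugate to a dominated sofic shift is a stable limit set if and only if it is mixing and has a fixed point.
\end{cor}

\begin{proof}
Every factor of a fullshift is mixing and has a fixed point. Conversely, let $\Y$ have these properties and be weakly conjugate to a dominated $\X$. Then $\Y$ is sofic and $\X$ is mixing. Composing $\Y\to\X\to\X\to\Y$, with the middle map given by Theorem~\ref{thm:main}, gives a steady epimorphism of $\Y$. Apply Lemma~\ref{lem:ca}.
\end{proof}

\begin{cor}
Every sofic $\beta$-shift is a stable limit set.
\end{cor}

\begin{proof}
We use the standard presentation~\cite{blanchard}. Let $d=d_1d_2\cdots$ be the quasi-greedy expansion of $1$, which is eventually periodic. The state reached by a word from the initial state is determined by its longest suffix $d_1\cdots d_k$ that is a prefix of $d$. The follower set of this state consists of the admissible words that are lexicographically at most the prefix of $d_{k+1}d_{k+2}\cdots$ of the same length.

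So the states are totally ordered, and every admissible word not occurring in $d$ is synchronizing. The derived shift is therefore finite, and Lemma~\ref{lem:finite} applies. The initial state has a loop labelled $0$, so the shift is mixing and has a fixed point.
\end{proof}

\section{Stable limit sets with no equal entropy SFT factor}\label{sec:counter}

In this section we apply Corollary~\ref{cor:ca} to two shifts. The first is kept from being weakly conjugate to an SFT by its fixed point, and the second by its measure of maximal entropy. A third example settles the remaining questions of~\cite{ballier}.

Let $\Y_1$ be the shift generated by concatenating the words $41^n2$ with $n\ge0$ and $41^n3$ with $n$ odd. It is the subject of~\cite[Question~1]{ballier}, which asks whether it is a stable limit set.

\begin{theorem}\label{thm:conj}
The shift $\Y_1$ is a stable limit set and has no SFT factor of equal entropy. In particular, it is not weakly conjugate to an SFT.
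\end{theorem}

\begin{proof}
The minimal right-resolving cover of the mirror image of $\Y_1$ has states $s,t,e,o$ and edges
\[
s\xrightarrow{2}t,\quad t\xrightarrow{1}t,\quad t\xrightarrow{4}s,\quad
s\xrightarrow{3}e,\quad e\xrightarrow{1}o,\quad o\xrightarrow{1}e,\quad o\xrightarrow{4}s .
\]
This shift is mixing. The letters $2,3,4$ are synchronizing, so its derived shift is the fixed point $1^\infty$. The paths labelled $1^\infty$ pass through $t,e,o$, and $e,o<t$. Lemma~\ref{lem:finite} and Corollary~\ref{cor:ca} show that $\Y_1$ is a stable limit set.

The shift $\Y_1$ itself has the right-resolving presentation
\[
A\xrightarrow{1}C,\quad C\xrightarrow{1}A,\quad A\xrightarrow{2}B,\quad
C\xrightarrow{2}B,\quad C\xrightarrow{3}B,\quad B\xrightarrow{4}A .
\]
Its characteristic polynomial is $\chi(t)=t^3-2t-2$, which is irreducible by Eisenstein's criterion.

If an irreducible edge shift factors onto another of the same entropy, then the characteristic polynomial of the second, with its powers of $t$ removed, divides that of the first~\cite[Section~12.1]{lm}. An equal entropy SFT factor of $\Y_1$ would thus be conjugate to an edge shift whose non-zero eigenvalues are the three roots of $\chi$. These sum to $0$, so it would have no fixed point. But it contains the image of $1^\infty$.
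\end{proof}

By \cite[Corollaries~2.3 and~3.3]{ballier}, the limit set of a stable automaton that is right-closing or right-continuing almost-everywhere is weakly conjugate to an SFT. Questions~2 and~3 of~\cite{ballier} ask whether every stable limit set comes from such an automaton, exactly or up to weak conjugacy. Both answers are therefore negative.

One might hope to save the conjecture by passing to a power of the shift, or by assuming that the cover has a fixed point. Neither works. Let $\Y_2$ be presented by the graph with states $1,2,3,*$ and the following edges:
\begin{itemize}
\item a loop labelled $0$ at every state;
\item an edge labelled $\#$ from every state to $*$;
\item for distinct $i,j\in\{1,2,3\}$, edges labelled $[ij]$ from $i$ to $j$ and from $*$ to $j$.
\end{itemize}

\begin{theorem}\label{thm:powers}
The shift $\Y_2$ is a stable limit set, and its minimal right-resolving cover is conjugate to the full $5$-shift. For no $m\ge1$ does $(\Y_2,\sigma^m)$ have an SFT factor of equal entropy.
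\end{theorem}

\begin{proof}
The graph is irreducible, right-resolving and follower separated. Every column of its matrix equals $r=(1,1,1,2)^{\mathsf T}$, so its edge shift is conjugate to the full $5$-shift. The derived shift is $\{0^\infty\}$ and $*$ is the greatest state. So Lemma~\ref{lem:finite} and Corollary~\ref{cor:ca} apply.

Let $\nu$ be the measure of maximal entropy of $\Y_2$. In the cover, a path of length $n$ ending at $j$ has measure $r_j5^{-n-1}$. A $\Y_2$-word with a non-zero letter labels two or four paths, all with the same end. Hence every clopen set not containing $0^\infty$ has measure in $2\Z[1/5]$.

Suppose that $\varphi$ maps $(\Y_2,\sigma^m)$ onto an edge shift of the same entropy. This edge shift is mixing, and $\varphi$ sends $\nu$ to its Parry measure. A loop of length $n$ at a vertex $v$ has Parry measure $\kappa_v5^{-mn}$, where the numbers $\kappa_v$ sum to $1$. For large $n$, choose at each $v$ a loop $y_v$ of length $n$ whose cylinder does not contain $\varphi(0^\infty)$. Then
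\[ 5^{-mn}=\sum_v\nu(\varphi^{-1}[y_v])\in2\Z[1/5], \]
which is false.
\end{proof}

Question~4 of~\cite{ballier} asks whether a sofic shift that factors onto its minimal right-resolving cover does so by a right-closing almost-everywhere map. Question~5 asks whether every weak conjugacy of irreducible sofic shifts can be realized by such maps. Here a map is \emph{right-closing almost-everywhere} if it never identifies two distinct left-asymptotic, left-transitive points.

\begin{prop}
There is a sofic shift $\Y_3$ that is weakly conjugate to its minimal right-resolving cover and has no right-closing almost-everywhere factor map onto any SFT. So both questions have a negative answer.
\end{prop}

\begin{proof}
Let $\Y_3$ be presented by the following irreducible, right-resolving, follower separated graph:
\[
\begin{array}{lllll}
1\xrightarrow{0}1,&1\xrightarrow{a}2,&1\xrightarrow{a'}3,&1\xrightarrow{b}2,&1\xrightarrow{b'}3,\\
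2\xrightarrow{0}2,&2\xrightarrow{b'}3,&3\xrightarrow{0'}3,&3\xrightarrow{a''}1,&3\xrightarrow{b''}2.
\end{array}
\]
Its matrix has rows $(1,2,2)$, $(0,1,1)$, $(1,1,1)$. Amalgamating the two equal columns gives the matrix with rows $(1,2)$, $(1,2)$, and a second amalgamation gives $(3)$. So $\sft_R$ is conjugate to the full $3$-shift.

Erasing the primes maps $\Y_3$ onto $\{0,a,b\}^\Z$. Indeed, after erasure the letter $0$ fixes the sets of states $\{1\}$ and $\{2,3\}$, the letter $a$ exchanges them, and the letter $b$ sends both to $\{2,3\}$. Every word can therefore be read. Thus $\Y_3$ and $\sft_R$ are weakly conjugate.

Suppose that $\varphi$ is a right-closing almost-everywhere factor map from $\Y_3$ onto an SFT. Then $\psi=\varphi\circ\pi_R$ is right-closing~\cite[Propositions~4.10 and~4.11]{bmt}. A right-closing factor map between irreducible SFTs sends the left-asymptotic class of a point bijectively onto that of its image; this is \cite[Proposition~8.2.2]{lm} after recoding.

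Let $W_1$ and $W_2$ be the left-asymptotic classes of the fixed points of $\sft_R$ given by the loops at $1$ and $2$. These two points have the same label. So $\varphi$ maps $\pi_R(W_1)$ and $\pi_R(W_2)$ bijectively onto the same set. But $F(2)\subsetneq F(1)$ gives $\pi_R(W_2)\subsetneq\pi_R(W_1)$, a contradiction.
\end{proof}

\section{An obstruction to steady epimorphisms}\label{sec:obs}

In this section we show that a steady epimorphism turns certain counts, which depend on arbitrarily distant letters, into sums of a continuous function (Theorem~\ref{thm:obs}). This restricts their averages, and rules out some factors of fullshifts as stable limit sets (Corollary~\ref{cor:hex}).

Let $\X$ be an irreducible sofic shift, $\nu$ its measure of maximal entropy, and $A_0$ a non-empty set of letters occurring in $\X$. A \emph{left half} is a word $au$ and a \emph{right half} is a word $ub$, where $a,b\in A_0$ and the possibly empty word $u$ has no letter in $A_0$. A \emph{gap} is an $\X$-word of the form $aub$ with the same conditions. An integer-valued function $c$ on gaps is \emph{flat} if
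\[ c(lr)+c(l'r')=c(lr')+c(l'r) \]
whenever $l,l'$ are left halves, $r,r'$ are right halves, and all four concatenations are gaps.

\begin{theorem}\label{thm:obs}
If $\X$ has a steady epimorphism, then for every flat $c$ there is a continuous function $\phi:\X\to\Z$ such that
\[ \sum_{w\text{ gap}}c(w)\,\nu[w]=\int\phi\,d\nu . \]
In particular, this sum lies in the additive group generated by the measures of cylinders.
\end{theorem}

\begin{proof}
Let the epimorphism $f$ extend to an irreducible SFT $\sft\supseteq\X$. Pass to a higher block presentation, so that $\sft$ is the edge shift of an irreducible graph and $f$ is a labelling of its edges.

For a vertex $v$, let $P_v$ be the set of left halves labelling paths that end at $v$. Let $Q_v$ be the set of right halves labelling paths that start at $v$. Both are non-empty. Since $f(\sft)=\X$, every $lr$ with $l\in P_v$ and $r\in Q_v$ is a gap. By flatness there are functions $\alpha_v:P_v\to\Z$ and $\beta_v:Q_v\to\Z$ with
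\[ c(lr)=\alpha_v(l)+\beta_v(r). \]

Let $e$ be an edge from $v$ to $v'$ with label $a$. If $a\in A_0$, put $\phi(e)=\beta_v(a)+\alpha_{v'}(a)$. If $a\notin A_0$, put
\[ \phi(e)=\alpha_{v'}(la)-\alpha_v(l)=\beta_v(ar)-\beta_{v'}(r)\qquad(l\in P_v,\ r\in Q_{v'}). \]
The two expressions agree, as one sees by computing $c(lar)$ at $v$ and at $v'$. So they depend neither on $l$ nor on $r$.

Let $e_0\cdots e_m$ be a path labelled by a gap $w=aub$, and let $v_t$ be the initial vertex of $e_t$. Telescoping gives
\[ \sum_{t=0}^{m-1}\phi(e_t)=c(w)+\beta_{v_0}(a)-\beta_{v_m}(b). \]
The last two terms take finitely many values, and they cancel between consecutive gaps. Thus $c(w)=O(|w|)$, and the series in the statement converges absolutely by Kac's formula. Moreover, for $\nu$-almost every $x$, the average of $\phi$ along $x$ equals the sum of $c$ over the gaps of $f(x)$, per unit length.

The measure $\nu$ is ergodic. It is also preserved by $f$: it has an invariant lift under $f$, and this lift has maximal entropy, so it is $\nu$. The ergodic theorem now gives the formula, with $\phi$ restricted to $\X$.
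\end{proof}

Let $B$ be an irreducible $0$--$1$ matrix indexed by $A_0=\{1,\dots,k\}$. Let $\X_B$ be the set of sequences over $A_0\cup\{0\}$ in which $B(a,b)=1$ whenever a word $a0^nb$ appears with $a,b\in A_0$ and $n\ge0$. An integer-valued function $c$ on the pairs with $B(a,b)=1$ defines a function on gaps by $c(a0^nb)=c(a,b)$. It is flat exactly when
\[ c(a,b)+c(a',b')=c(a,b')+c(a',b) \]
on every $2\times2$ all-ones submatrix of $B$.

\begin{prop}\label{prop:reg}
Suppose that all rows and columns of $B$ sum to $d$. If $\X_B$ is a stable limit set, then $d$ divides $\sum_{B(a,b)=1}c(a,b)$ for every flat $c$ of this form.
\end{prop}

\begin{proof}
Present $\X_B$ on the states $A_0$, with a loop labelled $0$ at each state and an edge from $a$ to $b$ labelled $b$ whenever $B(a,b)=1$. This graph is right-resolving, and all its in-degrees and out-degrees are $d+1$. So $\nu$ is the image of the uniform Markov measure on it.

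An $\X_B$-word of length $n$ with a non-zero letter labels exactly $d$ paths, so its measure is $d/(k(d+1)^n)$. It follows that every clopen set not containing $0^\infty$ has measure in
\[ S=\tfrac dk\,\Z\big[\tfrac1{d+1}\big], \]
and that $\sum_n\nu[a0^nb]=1/(k(d+1))$ whenever $B(a,b)=1$.

Take $f$ and $\phi$ as in the previous proof. The point $0^\infty$ of $\sft$ is a loop $e$ at some vertex $v$. If its label is $0$, then $\phi(e)=c(l0r)-c(lr)=0$. If its label is $a\ne0$, then $\phi(e)=c(a,a)$. In that case, subtract from $\phi$ the indicator function of $f^{-1}[a]$ multiplied by $c(a,a)$. This changes the integral by $c(a,a)\nu[a]\in S$.

In both cases we are left with a continuous integer-valued function vanishing at $0^\infty$, whose integral lies in $S$. Therefore
\[ \frac1{k(d+1)}\sum_{B(a,b)=1}c(a,b)\in S . \]
The conclusion follows because $d$ and $d+1$ are coprime.
\end{proof}

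\begin{cor}\label{cor:hex}
The shift of sequences over $\{0,1,2,3\}$ in which consecutive non-zero letters are distinct is a factor of the full $3$-shift, and is not a stable limit set. So property (H) does not characterize stable limit sets.
\end{cor}

\begin{proof}
This shift is the image of $\{1,2,3\}^\Z$ under the code that replaces $x_n$ by $0$ when $x_n=x_{n-1}$. It is $\X_B$ for the $3\times3$ matrix with zeros on the diagonal and ones elsewhere, so $d=2$. This matrix has no $2\times2$ all-ones submatrix. The indicator function of a single pair is therefore flat, and its sum is $1$. Apply Proposition~\ref{prop:reg}.
\end{proof}

The same argument excludes every $\X_B$ with $d\ge2$ in which some entry $1$ of $B$ lies in no $2\times2$ all-ones submatrix.

\section{Conclusions and questions}\label{sec:concl}

The class of stable limit sets lies strictly between its two natural bounds. It is larger than the class of factors of fullshifts that are weakly conjugate to an SFT, by Theorem~\ref{thm:conj}. It is smaller than the class of all factors of fullshifts, by Corollary~\ref{cor:hex}.

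Our sufficient condition and our necessary condition do not meet. Let $B$ be the $4\times4$ matrix with zeros on the diagonal and ones elsewhere. Then $\X_B$ is not dominated. Every flat function on pairs has the form $\alpha(a)+\beta(b)$, so Proposition~\ref{prop:reg} gives no information either.

\begin{question}
Is the shift of sequences over $\{0,1,2,3,4\}$ in which consecutive non-zero letters are distinct a stable limit set?
\end{question}

Flat functions on pairs are the integer $1$-cocycles of the bipartite graph of $B$ with all its $4$-cycles filled in. This suggests that cohomology should enter a full characterization, at least in the following case.

\begin{question}
Which factors of fullshifts with a finite derived shift are stable limit sets? Is this property decidable?
\end{question}

\end{document}
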